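\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Jordan algebras and the N\'eron-Severi Lie algebra\\ of a Schubert variety}
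\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Patimo's theorem that the N\'eron-Severi Lie algebra of a Schubert variety is a full orthogonal or symplectic Lie algebra whenever the associated directed graph is connected and has no sinks.
An elementary argument with Jordan algebras of operators takes the place of Dynkin's classification, and the study of the graph is reduced to two lemmas on orthogonal projections.
\end{abstract}

\section*{Introduction}

On the intersection cohomology $IH(X)$ of a complex projective variety, every ample class is the raising operator of an $\frsl_2$-triple. Looijenga and Lunts \cite{LL} studied the Lie algebra that these triples generate together, the N\'eron-Severi Lie algebra of $X$. It is semisimple and it preserves the signed intersection form $\phi$. We call it \emph{maximal} if it equals the algebra $\aut(IH(X),\phi)$ of all endomorphisms preserving $\phi$. They proved maximality for the flag variety of a simple group, and asked what happens for Schubert varieties.

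Patimo answered this question for most Schubert varieties in \cite{P1}; see also \cite{P2}. For an element $w$ of a Weyl group, let $\calI_w$ be the graph on the simple reflections occurring in $w$ in which $t\to s$ means that $st\leq w$ and $st\neq ts$. His theorem says that the N\'eron-Severi Lie algebra $\frg_{NS}(w)$ of the Schubert variety $X_w$ is maximal if $\calI_w$ is connected and every vertex has an outgoing arrow.

The proof in \cite{P1} has two halves. The first passes from simplicity to maximality. It builds a subalgebra from a weight filtration, proves that this subalgebra is irreducible by a theorem of Ginzburg on partial flag varieties, and then appeals to Dynkin's classification of inclusions between irreducible linear Lie algebras \cite{D}. The second half proves simplicity, by an induction over subsets of $\calI_w$ and a computation in the Schubert basis. We keep this division and shorten both halves. No result of \cite{P1} is assumed.

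In \S 1 we prove a criterion for a Jordan algebra of self-adjoint operators to contain all self-adjoint operators. In \S 2 we view $X_w$ as a $\mathbb{P}^1$-bundle, so that its intersection cohomology has the form $N\otimes \bbR^2$. A limit of $2\times 2$ matrices shows that $\frg_{NS}(w)$ contains $1\otimes\frsl_2$. This produces a Jordan algebra of operators on $N$, to which \S 1 applies. Weight filtrations, Ginzburg's theorem and Dynkin's classification are not needed.

In \S 3 we regard the quadratic relations of $H(X_w)$ as symmetric operators on $H^2(X_w)$. A splitting of $\frg_{NS}(w)$ gives an orthogonal projection which is a relation and commutes with all the others. We find enough eigenvectors to determine this projection, and a sink of $\calI_w$ can then be read off. The theorem follows (Theorem \ref{main}).

Several ideas are borrowed. The use of the $\mathbb{P}^1$-bundle and of its copy of $\frsl_2$ comes from \cite[\S 5]{LL} and \cite[\S 3.2]{P1}. Lemma \ref{split} is a reformulation of the splitting of $H^2(X_w)$ in \cite[\S 4.1]{P1}, and the relation $q$ in the proof of Lemma \ref{eigen} is one of those found in \cite[\S 4.4]{P1}. The passage from $\frsl_2$ to a Jordan algebra is due to Tits \cite{T}, and Lemma \ref{three} is a version of the classical argument with three idempotents, cf. \cite{J}. Jordan algebras also occur in \cite[\S 2]{LL}, where they come from a different grading.

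\subsection*{Notation}

Cohomology has real coefficients. We grade $IH(X)$ so that its degrees run from $-\dim X$ to $\dim X$. The component of degree $k$ of a graded space $M$ is $M^k$. For two operators $x,y$ we write $x\circ y=xy+yx$.

\section{Lefschetz operators and Jordan algebras}

Let $M$ be a finite dimensional graded vector space, and let $h$ act on $M^k$ by $k$. An operator $x$ of degree $2$ is \emph{Lefschetz} if $x^k:M^{-k}\to M^k$ is bijective for all $k\geq 0$. Equivalently, there is an operator $f_x$ of degree $-2$ with $[x,f_x]=h$, and $f_x$ is then unique \cite[(1.1)]{LL}. Being Lefschetz is an open condition. As the unique solution of a linear system, $f_x$ depends continuously on $x$.

If $V$ is a space of commuting operators of degree $2$ which contains a Lefschetz operator, then $\frg(V,M)$ denotes the Lie algebra generated by $V$ and by the $f_x$ with $x\in V$ Lefschetz.

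\subsection{Jordan algebras with three idempotents}

For the rest of this section $N$ is a finite dimensional complex vector space with a non-degenerate form $\psi$, either symmetric or antisymmetric. We write $x^*$ for the adjoint of $x$, and $\calH$ for the space of self-adjoint operators. We fix a subspace $\frm\subseteq \calH$ such that
\begin{equation}\label{jordan}
1\in\frm,\qquad \frm\circ\frm\subseteq\frm,\qquad \frm\text{ generates the associative algebra }\End(N).
\end{equation}

\begin{lemma}\label{three}
If some element of $\frm$ has at least three distinct eigenvalues, then $\frm=\calH$.
\end{lemma}
\begin{proof}
Every polynomial in an element of $\frm$ lies in $\frm$. Hence $\frm$ contains non-zero orthogonal idempotents $E_1,E_2,E_3$ with sum $1$. Put $\frm_{ij}=E_i\frm E_j$. The identity
$$2(axb+bxa)=a\circ(b\circ x)+b\circ(a\circ x)-(a\circ b)\circ x$$
shows that $z+z^*\in\frm$ for every $z\in\frm_{ij}$. For $x\in\frm_{ij}$ and $y\in\frm_{jk}$ we therefore have
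\begin{equation}\label{block}
E_i\big((x+x^*)\circ(y+y^*)\big)E_k\in\frm_{ik}.
\end{equation}
If $i\neq k$ this element is $xy$ or $2xy$, so
\begin{equation}\label{rule}
\frm_{ij}\frm_{jk}\subseteq\frm_{ik}\qquad\text{whenever }i\neq k.
\end{equation}

Let now $\{i,j,k\}=\{1,2,3\}$. We claim that $\frm_{ij}=E_i\End(N)E_j$. Since $E_k$ generates $\End(N)$ as a two-sided ideal, \eqref{jordan} shows that $E_i\End(N)E_j$ is spanned by the products
$$\frm_{i_0i_1}\frm_{i_1i_2}\cdots\frm_{i_{r-1}i_r}\qquad\text{with }i_0=i,\quad i_r=j,\quad i_m=k\text{ for some }m.$$
By \eqref{rule}, such a product can only grow if we delete from $(i_0,\dots,i_r)$ a term whose two neighbours differ. For $r=2$ this leads to $\frm_{ij}$. So it suffices to find, for $r>2$, a deletion after which $k$ still occurs. If a term other than $i_m$ can be deleted, we are done. If not, the sequence alternates between $i$ and $k$ up to position $m$, and between $k$ and $j$ from there on. Then $i_m$ has the neighbours $i$ and $j$, so it can be deleted, and $k$ occurs a second time because $r>2$. This proves the claim.

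Finally, for $i=k\neq j$ the element \eqref{block} is $xy+(xy)^*$, and by the claim these products $xy$ span $E_i\End(N)E_i$. Thus $z+z^*\in\frm$ for $z$ in each block of $\End(N)$, that is, $\frm=\calH$.
\end{proof}

\subsection{The graded case}

\begin{prop}\label{graded}
Let $N$ be graded, with grading operator $h'$, and let $\eta$ be a Lefschetz operator such that the triple $\{\eta,h',f_\eta\}$ preserves $\psi$ and normalizes $\frm$. Assume that
\begin{enumerate}[i)]
\item the component of lowest degree of $N$ is a line;
\item $\frm$ lies in even degrees, and the form $\Tr(xy)$ is non-degenerate on $\frm$;
\item $\frm$ contains an element $c\neq 0$ of degree $4$ which commutes with $\eta$.
\end{enumerate}
Then $\frm=\calH$.
\end{prop}
\begin{proof}
By Lemma \ref{three} we may assume that no element of $\frm$ has three distinct eigenvalues. Let $v$ span the lowest component of $N$, and let $\mathfrak{a}=\{x\in\frm^0\mid xv=0\}$, so that $\frm^0=\bbC 1\oplus\mathfrak{a}$. An element $x\in\mathfrak{a}$ has at most one non-zero eigenvalue, hence $\Tr(x^2)=0$ if and only if $\Tr(x)=0$. So the isotropic vectors of $\mathfrak{a}$ form the subspace $\mathfrak{z}=\{x\in\mathfrak{a}\mid\Tr(x)=0\}$. When the isotropic vectors of a complex quadratic form make up a subspace, this subspace is the radical. Therefore $\mathfrak{z}$ is orthogonal to $\mathfrak{a}$. It is also orthogonal to $1$, and the trace form is non-degenerate on $\frm^0$ by ii). Hence $\mathfrak{z}=0$ and $\dim\frm^0\leq 2$.

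As $\frm$ is evenly graded, it is a sum of $\dim\frm^0$ irreducible $\frsl_2$-modules. It contains the highest weight vectors $1$ and $c$, of weights $0$ and $4$. Thus $\dim\frm=1+5=6$, and the part of positive degree is spanned by $c$ and an element $y$ of degree $2$.

Order a homogeneous basis of $\frm$ by decreasing degree. Modulo shorter words, basis elements anticommute and have square zero, because $\frm\circ\frm\subseteq\frm$. So $\End(N)$ is spanned by the ordered words without repeated letters. Applying these to $v$, we see that $N$ is spanned by $v,yv,cv,cyv$. Hence $\dim N\leq 4$. If $\dim N=4$, then the degrees of $N$ are $-3,-1,1,3$, so $N$ is an irreducible $\frsl_2$-module and $\psi$ is antisymmetric. In every case $\dim\calH\leq 6=\dim\frm$.
\end{proof}

\section{The N\'eron-Severi algebra of a Schubert variety}

\subsection{Basic facts}\label{facts}

Let $G$ be a simply-connected complex semisimple group with Borel subgroup $B$, Weyl group $W$ and simple reflections $S$. We identify $V=H^2(G/B)$ with the real span of the roots, with its Killing form $(\cdot,\cdot)$, and we put $R=\Sym(V)$, with $V$ in degree $2$. We rescale the simple roots $\alpha_s$ to have \emph{length one}.

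Fix $w\neq 1$ in $W$ and let $M=IH_w=IH(X_w)$, where $X_w=\overline{BwB}/B$. As an $R$-module, $M$ is the Soergel module attached to $w^{-1}$. The form $\phi$ is the intersection pairing, multiplied by $(-1)^{k(k-1)/2}$ on $M^k\times M^{-k}$. We set $\frg=\frg_{NS}(w)=\frg(V,M)$. Passing to a Levi subgroup changes neither $X_w$ nor $\frg$, so we assume throughout that $s\leq w$ for all $s\in S$.

We use the following standard results.
\begin{enumerate}[(a)]
\item On the intersection cohomology of a projective variety, ample classes are Lefschetz operators \cite[6.2.10]{BBD}. The Hodge-Riemann relations imply that $\frg$ is a semisimple subalgebra of $\aut(M,\phi)$ \cite[(1.6), (1.11)]{LL}.
\item The graded $R$-module $M$ is indecomposable \cite{S}.
\item The natural map $H(X_w)\to IH(X_w)$ is injective \cite[Theorems 2.1 and 3.1]{BE}. So an element of $R$ acts as zero on $M$ if and only if it vanishes in $H(X_w)$.
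\item The classes $[X_v]$ with $v\leq w$ are a basis of the homology of $X_w$. Up to non-zero constants, $[X_s]$ and $[X_{st}]$ pair with $R$ through the operators $\partial_s$ and $\partial_s\partial_t$, where $\partial_s(q)=(q-s(q))/\alpha_s$ \cite{BGG}.
\end{enumerate}
By (c) and (d), $V$ acts faithfully on $M$, and we regard it as a subspace of $\frg$. A $\frg$-submodule of $M$ is a graded $R$-submodule, so $M$ is irreducible by (a) and (b). Its commutant is a division algebra acting on the line $M^{-\ell(w)}$, hence it is $\bbR$. Thus $M$ is \emph{absolutely irreducible}.

\subsection{A distinguished copy of $\frsl_2$}

Fix $u\in S$ with $wu<w$, and let $P_u$ be the corresponding minimal parabolic subgroup. The map $G/B\to G/P_u$ restricts to a $\mathbb{P}^1$-bundle $\pi:X_w\to Y$, and $\alpha=\alpha_u$ has non-zero degree on the fibres. Put $N=IH(Y)$. Since $\pi$ is smooth, we have $IC(X_w)=\pi^*IC(Y)[1]$. The projection formula then gives the Leray-Hirsch isomorphism
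$$N\otimes\bbR^2=N\oplus N\longrightarrow M,\qquad (a,b)\mapsto \alpha\,\pi^*a+\pi^*b.$$
It is linear over $H(G/P_u)$, and so over the invariant ring $R^u$.

Let $h'$ be the grading operator of $N$, and let $c$ be the action of $\alpha^2\in R^u$ on $N$. Let $\eta\in V$ be the pull-back of an ample class on $G/P_u$. It is a Lefschetz operator on $N$, so it belongs to an $\frsl_2$-triple $\{\eta,h',f'\}$ in $\End(N)$. On $M$ we have
$$h=\begin{pmatrix}h'+1&0\\0&h'-1\end{pmatrix},\qquad
\eta=\begin{pmatrix}\eta&0\\0&\eta\end{pmatrix},\qquad
\alpha=\begin{pmatrix}0&1\\c&0\end{pmatrix}.$$
We denote by $\mathbf{e},\mathbf{h},\mathbf{f}$ the standard basis of $\frsl_2=\frsl_2(\bbR)$, so that $\alpha=1\otimes\mathbf{e}+c\otimes\mathbf{f}$.

\begin{lemma}\label{sl2}
The algebra $\frg$ contains $1\otimes\frsl_2$ and $c\otimes\mathbf{f}$, as well as $\eta\otimes1$, $h'\otimes 1$ and $f'\otimes 1$.
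\end{lemma}
\begin{proof}
Consider the operators $x_\eps=\left(\begin{smallmatrix}\eta&1\\ \eps^2c&\eta\end{smallmatrix}\right)$ of degree $2$. The operator $x_0=\eta\otimes1+1\otimes\mathbf{e}$ is Lefschetz, with $f_{x_0}=f'\otimes 1+1\otimes\mathbf{f}$. Hence $x_\eps$ is Lefschetz for small $\eps$, and
$$f_{x_\eps}=\begin{pmatrix}A_\eps&B_\eps\\C_\eps&D_\eps\end{pmatrix}\longrightarrow\begin{pmatrix}f'&0\\1&f'\end{pmatrix}\qquad\text{as }\eps\to0.$$
For $\eps\neq0$, conjugation by $\mathrm{diag}(\eps,1)$ fixes $h$ and takes $x_\eps$ to $\eta+\eps\alpha\in V$. Therefore
$$f_{\eta+\eps\alpha}=\begin{pmatrix}A_\eps&\eps B_\eps\\ \eps^{-1}C_\eps&D_\eps\end{pmatrix}\in\frg.$$
Multiplying by $\eps$ and letting $\eps\to0$ gives $1\otimes\mathbf{f}\in\frg$. Then $1\otimes\mathbf{h}=[\alpha,1\otimes\mathbf{f}]$ and $h'\otimes1=h-1\otimes\mathbf{h}$ lie in $\frg$.

Decomposing under $\ad(1\otimes\mathbf{h})$, we see that $\frg$ contains the diagonal, the upper and the lower block of each of its elements. For $\alpha$ this yields $1\otimes\mathbf{e}$ and $c\otimes\mathbf{f}$. For $f_{\eta+\eps\alpha}$ it yields $\mathrm{diag}(A_\eps,D_\eps)$, which tends to $f'\otimes1$. Lastly, $\eta\otimes 1\in V$.
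\end{proof}

\subsection{From simplicity to maximality}

\begin{prop}\label{maximal}
If $\frg$ is simple and $\alpha_u^2$ does not act as zero on $M$, then $\frg=\aut(M,\phi)$.
\end{prop}
\begin{proof}
Under $1\otimes\frsl_2$, the isotypic components of $\End(M)$ are $\End(N)\otimes1$ and $\End(N)\otimes\frsl_2$. By Lemma \ref{sl2} we can therefore write
$$\frg=(\frk\otimes1)\oplus(\frm\otimes\frsl_2),\qquad\text{with }\eta,h',f'\in\frk\text{ and }1,c\in\frm.$$
Clearly $[\frk,\frm]\subseteq\frm$, and the formula $[x\otimes\mathbf{h},y\otimes\mathbf{e}]=(x\circ y)\otimes\mathbf{e}$ gives $\frm\circ\frm\subseteq\frm$.

Being invariant under $1\otimes\frsl_2$, the form $\phi$ is the tensor product of a form $\psi$ on $N$ with the determinant on $\bbR^2$. The form $\psi$ is non-degenerate, and symmetric or antisymmetric. If $\calH$ is its space of self-adjoint operators, then
$$\aut(M,\phi)=(\aut(N,\psi)\otimes1)\oplus(\calH\otimes\frsl_2).$$
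In particular $\frk$ preserves $\psi$ and $\frm\subseteq\calH$.

The Lie algebra generated by $\frm\otimes\frsl_2$ is normalized by $\frk\otimes 1$, so it is a non-zero ideal of $\frg$ and equals $\frg$. By Burnside's theorem, $\frm\otimes\frsl_2$ generates the associative algebra $\End(M)$. Hence $\frm$ generates $\End(N)$, and \eqref{jordan} holds.

We check the conditions of Proposition \ref{graded}. Condition i) holds because $Y$ is irreducible. Since $\frg$ is generated in degrees $\pm2$, the space $\frm\cong\frm\otimes\mathbf{h}$ lies in even degrees. The trace form of $M$ is non-degenerate on $\frg$ by Cartan's criterion, and $\frk\otimes1$ is orthogonal to $\frm\otimes\frsl_2$, so the trace form of $N$ is non-degenerate on $\frm$. This gives ii). Finally $c$ commutes with $\eta$, and $c\neq0$ because $\alpha^2=c\otimes1$. After complexifying, we obtain $\frm=\calH$.

As $c\neq 0$ has degree $4$, we have $\dim N\geq3$ and $\dim M\geq 6$. So $\aut(M,\phi)$ is simple, and by the argument used for $\frg$ it is generated by $\calH\otimes\frsl_2$. This space is contained in $\frg$.
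\end{proof}

\begin{remark}
Condition iii) of Proposition \ref{graded} cannot be dropped. A half-spin module of $\frso_{12}$ restricts to $\frso_9\times\frsl_2$ as the irreducible module $\bbC^{16}\otimes\bbC^2$. Here $\frm=\bbC\oplus\bbC^9$ acts by Clifford multiplication, and all the other conditions hold for a principal triple in $\frso_9$. Such modules have to be excluded in an argument based on \cite{D} as well. In our proof this is done by the element $c$.
\end{remark}

\section{Quadratic relations and tensor decompositions}

We identify $\Sym^2(V)$ with the space of symmetric endomorphisms of $V$, by sending $\lambda^2$ to $(\lambda,\cdot)\lambda$. Thus an endomorphism with matrix $(q_{ij})$ in an orthonormal basis $\{\lambda_i\}$ corresponds to $\sum q_{ij}\lambda_i\lambda_j$. Let $K\subseteq\Sym^2(V)$ be the space of elements which act as zero on $M$.

\begin{lemma}\label{relations}
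A symmetric endomorphism $q$ lies in $K$ if and only if
\begin{equation}\label{K}
(q\alpha_t,\alpha_s)=(q\alpha_t,\alpha_t)\,(\alpha_t,\alpha_s)\qquad\text{for all }s\neq t\text{ in }S\text{ with }st\leq w.
\end{equation}
In particular $1\in K$.
\end{lemma}
\begin{proof}
By (c) and (d) of \S\ref{facts}, $q\in K$ if and only if $\partial_s\partial_t(q)=0$ for all such pairs. We have $\partial_t(\lambda^2)=4(\lambda,\alpha_t)\big(\lambda-(\lambda,\alpha_t)\alpha_t\big)$, so
$$\tfrac18\,\partial_s\partial_t(\lambda^2)=(\lambda,\alpha_t)(\lambda,\alpha_s)-(\lambda,\alpha_t)^2(\alpha_t,\alpha_s).$$
For $q=\lambda^2$ this is the difference of the two sides of \eqref{K}. The general case follows by linearity.
\end{proof}

\subsection{The projection attached to a splitting}

\begin{lemma}\label{split}
If $\frg$ is not simple, then $K$ contains an orthogonal projection $p\neq0,1$ which commutes with every element of $K$.
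\end{lemma}
\begin{proof}
Write $\frg=\frg_1\times\frg_2$ with non-zero factors. Let $\pi_1,\pi_2$ be the projections and let $V_i=V\cap\frg_i$. We have $V_i\neq V$, since an ideal containing $V$ contains $h=[\lambda,f_\lambda]$ and $2f_\lambda=[f_\lambda,h]$ for every Lefschetz $\lambda\in V$.

An element $q\in K$ acts on $M$ as
\begin{equation}\label{terms}
\sum q_{ij}\,\pi_1(\lambda_i)\pi_1(\lambda_j)+2\sum q_{ij}\,\pi_1(\lambda_i)\pi_2(\lambda_j)+\sum q_{ij}\,\pi_2(\lambda_i)\pi_2(\lambda_j)=0.
\end{equation}
The three sums have the weights $4,2,0$ under $\ad\pi_1(h)$, so each of them vanishes. The irreducible module $M\otimes\bbC$ is the tensor product of a $\frg_1$-module and a $\frg_2$-module, hence multiplication $\frg_1\otimes\frg_2\to\End(M)$ is injective. Therefore
$$\sum q_{ij}\,\pi_1(\lambda_i)\otimes\pi_2(\lambda_j)=0.$$
For $v\in V_1^\perp$, the linear form $(v,\cdot)$ on $V$ factors through $\pi_2$. Applying it to the second tensor factor gives $\pi_1(qv)=0$. Thus $q(V_1^\perp)\subseteq V_2$ for every $q\in K$.

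Taking $q=1$ and using $V_1\cap V_2=0$, we find $V_2=V_1^\perp$. So every $q\in K$ preserves $V_2$, and being symmetric it commutes with the orthogonal projection $p$ onto $V_1$. For $q=1$, the first sum in \eqref{terms} is the action of $p$. Hence $p\in K$.
\end{proof}

\subsection{The directed graph}

Recall that $\calI_w$ has an arrow $t\to s$ if $st\leq w$ and $st\neq ts$. A \emph{sink} is a vertex with no outgoing arrow. For $s\neq t$, at least one of $st$ and $ts$ is $\leq w$ by the subword property. So the undirected graph underlying $\calI_w$ is the Dynkin diagram.

From now on we assume that $\calI_w$ is connected. The Dynkin diagram is then a tree. Moreover the basis $\{\omega_s\}$ dual to $\{\alpha_s\}$ satisfies $(\omega_s,\omega_t)>0$ for all $s,t$, because the inverse of an irreducible Cartan matrix has positive entries \cite[\S 13, Exercise 8]{H}.

For $I\subseteq S$, let $p_I$ be the orthogonal projection onto the span of $\{\alpha_s\}_{s\in I}$. Put
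$$T=\{t\in S\mid rt\not\leq w\text{ for some }r\in S\setminus\{t\}\}.$$

\begin{lemma}\label{eigen}
Let $p\in K$ be an orthogonal projection which commutes with $K$. Then $p$ or $1-p$ is equal to $p_I$ for some $I\subseteq S\setminus T$.
\end{lemma}
\begin{proof}
If $t\notin T$, then the identity in \eqref{K} holds for all $s\in S$, so $\alpha_t$ is an eigenvector of $p$.

If $t\in T$, we claim that $\omega_t$ is an eigenvector of $p$. Choose $r\neq t$ with $rt\not\leq w$. Then $r$ and $t$ are joined by an edge. Remove this edge, let $C$ be the component containing $t$, and let $\chi$ be the indicator function of $C$. Define a symmetric endomorphism $q$ by $(q\alpha_x,\alpha_y)=\chi(x)\chi(y)(\alpha_x,\alpha_y)$ for $x,y\in S$. Then
$$(q\alpha_x,\alpha_y)=\chi(x)(\alpha_x,\alpha_y)\qquad\text{unless }(x,y)=(t,r).$$
Since $rt\not\leq w$, Lemma \ref{relations} gives $q\in K$. The same formula shows that
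$$q\alpha_x=\chi(x)\alpha_x\quad\text{for }x\neq t,\qquad q\alpha_t=\alpha_t-(\alpha_t,\alpha_r)\,\omega_r.$$
So the symmetric operator $q^2-q$ kills every $\alpha_x$ with $x\neq t$. It is not zero, because
$$((q^2-q)\alpha_t,\alpha_t)=(q\alpha_t-\alpha_t,q\alpha_t)=(\alpha_t,\alpha_r)^2(\omega_r,\omega_r)>0.$$
Its image is therefore $\bbR\omega_t$. As $p$ commutes with $q$, the claim follows.

No two of the vectors $\omega_t$ are orthogonal, so those with $t\in T$ lie in a single eigenspace of $p$. Replacing $p$ by $1-p$ if necessary, we may assume that $p$ kills them. The image of $p$ is then contained in the span of the $\alpha_s$ with $s\notin T$. These are eigenvectors of $p$, so the image is spanned by some of them.
\end{proof}

\begin{lemma}\label{sink}
If $p_I\in K$, then every vertex $t\notin I$ adjacent to $I$ is a sink.
\end{lemma}
\begin{proof}
The vector $\alpha_t$ lies neither in the image nor in the kernel of $p_I$, so $a=(p_I\alpha_t,\alpha_t)$ satisfies $0<a<1$. Suppose that there is an arrow $t\to s$. Then $(\alpha_t,\alpha_s)\neq0$, and by \eqref{K}
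$$(p_I\alpha_t,\alpha_s)=a\,(\alpha_t,\alpha_s).$$
If $s\in I$, the left side is $(\alpha_t,\alpha_s)$, which is absurd. If $s\notin I$, the left side is the sum of the numbers $(p_J\alpha_t,p_J\alpha_s)$ over the connected components $J$ of $I$. In a tree, no $J$ is adjacent to both of the neighbours $s$ and $t$. So this sum is zero, which is again absurd.
\end{proof}

\begin{theorem}[Patimo]\label{main}
If $\calI_w$ is connected and has no sinks, then $\frg_{NS}(w)=\aut(IH_w,\phi)$.
\end{theorem}
\begin{proof}
By Lemma \ref{sink}, $p_I\notin K$ for every non-empty proper subset $I$ of $S$. Lemmas \ref{split} and \ref{eigen} then show that $\frg$ is simple. Since $u$ is not a sink, $\{u\}$ is a proper subset of $S$, and so $\alpha_u^2=p_{\{u\}}$ does not lie in $K$. Proposition \ref{maximal} now applies.
\end{proof}

\begin{example}
The proof only needs $p_I\notin K$ for $I=\{u\}$ and for the non-empty proper subsets $I$ of $S$ which avoid $T$. So it also covers some graphs with sinks. Take $w=s_1s_2\cdots s_n$ in type $A_n$, with $n\geq3$. The graph is $s_n\to s_{n-1}\to\cdots\to s_1$, and we have $u=s_n$ and $S\setminus T=\{s_n\}$. Since $s_{n-1}$ is not a sink, Lemma \ref{sink} gives $p_{\{s_n\}}\notin K$. Hence $\frg_{NS}(w)$ is maximal.
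\end{example}

\end{document}
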